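# Embedding hyperbolic germs in flows without normal forms or invariant manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Llibre and Zhang proved that a smooth hyperbolic germ of diffeomorphism is the time-one map of a smooth vector field whenever its linear part has a weakly nonresonant real logarithm. Zhang and then Ribón gave simpler proofs. Both put the germ in normal form, and both quote the Sternberg–Chen theorem for the analysis. We give a short, complete proof that uses only calculus and linear algebra. The required conjugacy is an explicit limit, whose convergence follows from one elementary inequality.

## 1. Introduction

Throughout, *smooth* means $C^\infty$. A smooth map is *flat* if it vanishes at $0$ together with all its derivatives. An invertible matrix is *hyperbolic* if it has no eigenvalue of modulus $1$. A matrix $B$ with eigenvalues $\mu=(\mu_1,\dots,\mu_n)$ is *weakly nonresonant* if

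$$
\langle m,\mu\rangle-\mu_l\notin 2\pi i\,(\mathbb Z\setminus\{0\})
\qquad\text{for all } m\in\mathbb Z_{\ge0}^n,\ |m|\ge2,\ 1\le l\le n .
$$

Ordinary resonances $\langle m,\mu\rangle=\mu_l$ and Jordan blocks are allowed. We write $\phi_X$ for the time-one map of a vector field $X$.

**Theorem** ([LLZ]; [Z, Theorem 1.1]). *Let $F(x)=Ax+O(|x|^2)$ be a smooth germ at $0\in\mathbb R^n$, with $A$ hyperbolic. Suppose that $A=e^B$, where $B$ is real and weakly nonresonant. Then $F=\phi_X$ near $0$ for some smooth vector field $X(x)=Bx+O(|x|^2)$.*

### Previous proofs

- Li, Llibre and Zhang [LLZ] embed $F$ in a time-periodic system and then develop a nonlinear Floquet theory.
- Zhang [Z] conjugates $F$ to its Poincaré–Dulac normal form and constructs a formal generator from resonant monomials.
- Ribón [R] gives the simplest published proof known to me. He takes the Jordan–Chevalley decomposition in the groups of jets, formally linearizes the semisimple part, and takes the logarithm of the unipotent part.

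The last two arguments construct only a formal vector field. To reach a smooth embedding, both quote the Sternberg–Chen theorem [S2, C1, C2]: *formally conjugate smooth hyperbolic germs are smoothly conjugate*. That theorem carries the analytic difficulty. The proofs of it known to me first construct smooth stable and unstable manifolds and straighten them. They then split the flat error into parts adapted to these manifolds and remove each part. See, for example, [N], [KH, §6.6] and [P, §8].

### What is new

The contribution is a proof that needs no normal form, no Jordan–Chevalley decomposition, no invariant manifolds and no quoted conjugacy theorem. It has two steps.

**Proposition 1.** *Let $B$ be real and weakly nonresonant, and let $F(x)=e^Bx+O(|x|^2)$ be smooth. There is a smooth vector field $Y(x)=Bx+O(|x|^2)$ such that $F-\phi_Y$ is flat.*

**Proposition 2.** *Let $F$ and $G$ be smooth germs fixing $0$, with hyperbolic linear part $A$, such that $F-G$ is flat. There is a smooth germ $h(x)=x+O(|x|^2)$ with $F\circ h=h\circ G$.*

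**Proof of the Theorem.** Take $Y$ from Proposition 1, and take $h$ from Proposition 2 with $G=\phi_Y$. The field $X=h_*Y$ has linear part $B$, and $\phi_X=h\circ G\circ h^{-1}=F$. ∎

Proposition 1 is classical in substance, and its formal part goes back to Lewis [L]. The operator $M_k$ in its proof also appears in [Z], following the proof of Takens' theorem in [CLW], but there it is restricted to resonant polynomials. It is invertible on all homogeneous polynomials, so no normalization is needed.

Proposition 2 is the analytic content of the Sternberg–Chen theorem, and its proof is the main point of this note. We form a map $H$ that equals $F$ on a cone around the unstable subspace of $A$ and equals $G$ on a cone around the stable subspace. The conjugacy is then

$$
h=\lim_{j\to\infty}F^{-j}\circ H^{2j}\circ G^{-j}.
$$

Limits of this kind come from Sternberg [S1] and from Nelson's wave operators [N]. Splitting a flat map with a conical cutoff is also a known device; see [KH, §6.6]. What I have not found in the literature is that, when the two are combined, the elementary inequality (5) below replaces the stable manifold theorem, its $C^\infty$ regularity statement, and the straightening of coordinates.

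Sections 2 and 3 contain the whole proof. Section 4 recovers the other two results announced in the abstract of [Z].

We fix a smooth, compactly supported function $\rho$ on $\mathbb R^n$ that equals $1$ near $0$.

## 2. Proof of Proposition 1

Put $A=e^B$. For $k\ge2$, let $P_k$ be the space of homogeneous polynomial maps $\mathbb R^n\to\mathbb R^n$ of degree $k$. Define $M_k:P_k\to P_k$ by

$$
(M_kp)(x)=\int_0^1e^{-tB}p(e^{tB}x)\,dt .
$$

**The operator $M_k$ is invertible.** We have $M_k=\int_0^1e^{tL}dt$, where $(Lp)(x)=Dp(x)Bx-Bp(x)$. The eigenvalues of $L$ are the numbers $\zeta=\langle m,\mu\rangle-\mu_l$ with $|m|=k$. Indeed, if $B$ is diagonal in some complex coordinates, the monomials $x^me_l$ form an eigenbasis. The general case follows by continuity, since diagonalizable complex matrices are dense.

The eigenvalues of $M_k$ are therefore $\int_0^1e^{t\zeta}dt$. This integral vanishes only for $\zeta\in2\pi i(\mathbb Z\setminus\{0\})$, which the hypothesis excludes.

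**A variation formula.** Let $Y$ and $Z$ be smooth fields of the form $Bx+O(|x|^2)$, and let $p\in P_k$. Then

$$
Z-Y=p+O(|x|^{k+1})\quad\Longrightarrow\quad \phi_Z-\phi_Y=AM_kp+O(|x|^{k+1}). \tag{1}
$$

To see this, let $y(t)$ and $z(t)$ be the orbits of $x$ under $Y$ and $Z$. Both equal $e^{tB}x+O(|x|^2)$, uniformly for $0\le t\le1$. So $d=z-y$ satisfies $d(0)=0$ and

$$
\dot d=\big(Y(z)-Y(y)\big)+(Z-Y)(z)=Bd+O(|x|\,|d|)+p(e^{tB}x)+O(|x|^{k+1}).
$$

Gronwall's inequality gives $d=O(|x|^k)$, so both error terms are $O(|x|^{k+1})$. Variation of constants now gives (1).

**Construction of $Y$.** Start with $Y_1(x)=Bx$, so that $F-\phi_{Y_1}=O(|x|^2)$. Suppose that $F-\phi_{Y_{k-1}}=r_k+O(|x|^{k+1})$ with $r_k\in P_k$. Set

$$
p_k=M_k^{-1}(A^{-1}r_k),\qquad Y_k=Y_{k-1}+p_k .
$$

By (1), $F-\phi_{Y_k}=O(|x|^{k+1})$, and the induction continues.

Now sum by Borel's method:

$$
Y(x)=Bx+\sum_{k\ge2}\rho(x/\varepsilon_k)\,p_k(x).
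$$

The $k$-th term equals $\varepsilon_k^k\,(\rho p_k)(x/\varepsilon_k)$, so its $C^{k-1}$ norm is at most $2^{-k}$ if $\varepsilon_k>0$ is small enough. With this choice, $Y$ is smooth and $Y-Y_k=O(|x|^{k+1})$ for every $k$. By (1) with $p=0$, we get $F-\phi_Y=O(|x|^{k+1})$ for every $k$. Hence $F-\phi_Y$ is flat. ∎

## 3. Proof of Proposition 2

We write composition of maps as juxtaposition. For a smooth vector- or matrix-valued map $w$, let $|w|_k(x)$ be the largest absolute value at $x$ of a partial derivative of order $0,\dots,k$ of an entry of $w$.

Let $\mathbb R^n=E^s\oplus E^u$ be the splitting into the stable and unstable subspaces of $A$, and write $x=x^s+x^u$. Either subspace may be zero. Choose $a\in(0,1)$ larger than the moduli of all eigenvalues of $A|_{E^s}$ and $A^{-1}|_{E^u}$. With $\|\cdot\|$ the Euclidean norm, define the seminorms

$$
s(x)=\sup_{j\ge0}a^{-j}\|A^jx^s\|,\qquad u(x)=\sup_{j\ge0}a^{-j}\|A^{-j}x^u\| .
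$$

They satisfy

$$
s(Ax)\le a\,s(x),\qquad u(A^{-1}x)\le a\,u(x). \tag{2}
$$

In this section we use the norm $|x|=s(x)+u(x)$. Write $a=1-2\delta$ and put $\theta=1-\delta\in(0,1)$.

### Step 1. The intermediate map

The closed cones $\{u\ge2s\}$ and $\{s\ge2u\}$ meet the Euclidean unit sphere in disjoint compact sets. So there is a smooth function $\chi$ on $\mathbb R^n\setminus\{0\}$, constant along rays, that equals $0$ on the first cone and $1$ on the second. Put

$$
H=F+\chi\cdot(G-F),\qquad H(0)=0 .
$$

The derivatives of $\chi$ of order $l$ are $O(|x|^{-l})$, and $G-F$ is flat. Thus every derivative of $\chi\cdot(G-F)$ is $O(|x|^N)$ for every $N$. It follows that $H$ is smooth and that

$$
\begin{aligned}
&H-F\ \text{ is flat and vanishes on }\{u>2s\},\\
&H-G\ \text{ is flat and vanishes on }\{s>2u\}.
\end{aligned}\tag{3}
$$

To make the maps global, replace each $T\in\{F,G,H\}$ by

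$$
x\mapsto Ax+\rho(x/\varepsilon)\,(T(x)-Ax),
$$

with the same small $\varepsilon>0$. This preserves the three germs and property (3). Each $T$ now equals $A$ outside a compact set, and $DT-A=O(\varepsilon)$ uniformly on $\mathbb R^n$.

By the contraction principle and the inverse function theorem, $T$ is a diffeomorphism of $\mathbb R^n$ for small $\varepsilon$. Its inverse equals $A^{-1}$ outside a compact set, and $D(T^{-1})-A^{-1}=O(\varepsilon)$ uniformly. Fix $\varepsilon$ so small that, for all $x$,

$$
|Hx-Ax|\le\tfrac{\delta}{5}|x|,\qquad |G^{-1}x-A^{-1}x|\le\tfrac{\delta}{5}|x| . \tag{4}
$$

### Step 2. The errors decay along orbits faster than any exponential

Let $q=5s-u$. By (2),

$$
q(Ax)\le5a\,s(x)-u(x)=\theta q(x)-5\delta s(x)-\delta u(x)\le\theta q(x)-\delta|x| .
$$

Since $q$ is $5$-Lipschitz, (4) gives

$$
q(Hx)\le\theta\,q(x)\qquad\text{for all }x\in\mathbb R^n. \tag{5}
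$$

Let $y=H^jx$ with $j\ge0$. If $u(y)>2s(y)$, then $H-F$ vanishes near $y$. Otherwise $|y|\le q(y)$, and iterating (5) gives

$$
|y|\le q(y)\le\theta^jq(x)\le5\theta^j|x| .
$$

Since $H-F$ is flat and compactly supported, $|H-F|_k(y)\le \mathrm{const}\cdot|y|^N$ on $\mathbb R^n$ for any $k$ and $N$. In both cases, therefore,

$$
|H-F|_k(H^jx)\le c_{k,N}\,\theta^{Nj}|x|^N, \tag{6}
$$

with $c_{k,N}$ independent of $j$ and $x$.

Now exchange $s$ and $u$, and use $A^{-1}$, $G^{-1}$ and $H-G$ in place of $A$, $H$ and $H-F$. By the second halves of (2), (3) and (4), the same argument gives, after enlarging $c_{k,N}$,

$$
|H-G|_k(G^{-j}x)\le c_{k,N}\,\theta^{Nj}|x|^N. \tag{7}
$$

### Step 3. Iteration costs only an exponential factor

Fix $k$, and put $[w]_k=\sup_x|Dw|_k(x)$. Each map $T\in\{F^{\pm1},G^{\pm1},H\}$ has bounded derivatives of every positive order. So there is a constant $C$, depending on $k$, such that for all these $T$ and all smooth $w:\mathbb R^n\to\mathbb R^n$ with $[w]_k<\infty$,

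$$
|wT|_k(x)\le C\,|w|_k(Tx),\qquad [wT]_k\le C\,[w]_k, \tag{8}
$$

$$
|wH-wT|_k(x)\le C\,[w]_k\,|H-T|_k(x). \tag{9}
$$

Here (8) is the chain rule. For (9), apply the chain and product rules to

$$
w(Hx)-w(Tx)=\Big(\int_0^1Dw\big((1-t)Tx+tHx\big)\,dt\Big)(Hx-Tx).
$$

Since $[\mathrm{id}]_k=1$, (8) gives $[T^j]_k\le C^j$.

### Step 4. The limit

Let $U_j=F^{-j}H^j$ and $V_j=H^jG^{-j}$. Then

$$
U_{j+1}-U_j=(F^{-j-1}H-F^{-j-1}F)\,H^j,\qquad
V_{j+1}-V_j=(H^jH-H^jG)\,G^{-j-1}.
$$

Apply the first inequality in (8) repeatedly to remove the right-hand factor. Then apply (9) to the bracket, with $w=F^{-j-1}$ and $w=H^j$ respectively. This gives

$$
\begin{aligned}
|U_{j+1}-U_j|_k(x)&\le C^{2j+2}\,|H-F|_k(H^jx),\\
|V_{j+1}-V_j|_k(x)&\le C^{2j+2}\,|H-G|_k(G^{-j-1}x).
\end{aligned}
$$

Choose $N$ with $C^2\theta^N<1$. By (6) and (7), both right-hand sides decay geometrically in $j$, uniformly on bounded sets. Since $k$ was arbitrary, $U_j$ and $V_j$ converge locally uniformly, with all derivatives, to smooth maps $U$ and $V$.

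Every $U_j$ and $V_j$ fixes $0$ and has derivative $I$ there, so the same holds for $U$ and $V$. Passing to the limit in $FU_{j+1}=U_jH$ and $HV_j=V_{j+1}G$ gives $FU=UH$ and $HV=VG$. Hence $h=UV$ is tangent to the identity, and

$$
Fh=UHV=hG .
$$

This proves Proposition 2 and completes the proof of the Theorem. ∎

## 4. The companion results

This section is not needed for the Theorem. It gives short proofs of Theorems 1.3 and 1.2 of [Z]. Note first that if $F=\phi_X$ is hyperbolic at $0$, then $AX(0)=X(0)$. So $X(0)=0$, and $DX(0)$ is a real logarithm of $A$.

**Corollary.** *Let $F$ be a smooth germ fixing $0$, with hyperbolic linear part $A$. If all eigenvalues of $A$ are positive, then $F$ embeds in a smooth flow. If $n=2$, then $F$ embeds in a smooth flow if and only if $A$ has no negative eigenvalue or is a negative multiple of $I$.*

*Proof.* If all eigenvalues of $A$ are positive, its principal logarithm is real and has real spectrum, so the Theorem applies.

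For $n=2$, every real logarithm $B$ of $A$ is weakly nonresonant. This is clear if its eigenvalues are real. Otherwise they are $\alpha\pm i\beta$ with $\alpha\ne0$, and $\operatorname{Re}(\langle m,\mu\rangle-\mu_l)=(|m|-1)\alpha\ne0$. Thus $F$ embeds exactly when $A$ has a real logarithm.

If $A$ has no negative eigenvalue, its principal logarithm is real. For $c>0$, the matrix $-cI$ has the real logarithm $\begin{pmatrix}\log c&\pi\\-\pi&\log c\end{pmatrix}$. Conversely, suppose $B$ is real and $e^B$ has a negative eigenvalue. Then $B$ has two distinct eigenvalues $\alpha\pm(2l+1)\pi i$ with $l\in\mathbb Z$, so $e^B=-e^\alpha I$. ∎

**Example (weak nonresonance cannot be dropped for $n\ge3$).** *The polynomial hyperbolic map*

$$
F(x)=(-2x_1,\,-2x_2,\;4x_3+x_1x_2,\;3x_4,\dots,3x_n)
$$

*embeds in no smooth flow, although its linear part $A$ has a real logarithm.*

*Proof.* A real logarithm exists block by block, as above. Suppose that $F=\phi_X$ with $X=Bx+p+O(|x|^3)$ and $p\in P_2$. Since $B$ commutes with $A=e^B$, it preserves the eigenspaces of $A$. It acts as $\log4$ on the $x_3$-axis, and as $(\log2)I+J$ on the $(x_1,x_2)$-plane, where $e^J=-I$.

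Formula (1) does not use weak nonresonance. Apply it with $Y=Bx$ and $Z=X$, and take the third component at a point $v=(x_1,x_2)$ of that plane:

$$
x_1x_2=4\int_0^1Q(e^{tJ}v)\,dt .
$$

Here $Q$ is the third component of $p$ restricted to the plane. Since $Q$ is even, the integrand has period $1$ in $t$. Hence $x_1x_2$ is invariant under every $e^{tJ}$.

The path $e^{tJ}(1,1)$, $0\le t\le1$, therefore joins $(1,1)$ to $(-1,-1)$ inside the hyperbola $x_1x_2=1$. These points lie on different branches, a contradiction. ∎
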